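\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bx}{\boldsymbol x}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{On the invariance of refined counts\\ of rational tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the invariance of two refined counts of rational tropical curves introduced by E.~Shustin. The first counts plane curves with marked vertices of any valency and one unmarked vertex of any valency. The second counts trivalent curves in a space of arbitrary dimension. In both problems the jump of the count across a wall is a coefficient of a trace in the quantum torus. It vanishes either because powers of one element commute or by the Jacobi identity.
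\end{abstract}

{\it MSC-2020}: 14N10, 14T15

\section*{Introduction}

Following the work of L.~G\"ottsche and V.~Shende \cite{GoS}, F.~Block and L.~G\"ottsche \cite{BG} assigned to plane tropical curves multiplicities depending on a parameter. I.~Itenberg and G.~Mikhalkin \cite{IM} proved that the resulting count is independent of the point constraints. For rational curves, marked trivalent vertices were admitted in \cite{GS}, and marked vertices of any valency in \cite{BS}. E.~Shustin \cite{Sh} then found two more invariants: a cuspidal one, which also admits an unmarked vertex of any valency, and one for curves in higher dimension. We reprove both results, \cite[Theorems 2.7 and 3.4]{Sh}, as Theorems \ref{plane} and \ref{space} below.

The proof of the first result in \cite{Sh} classifies the degenerations of codimension one and treats them separately, with the help of two identities from \cite{BS} and a relation from \cite{IM}. The proof of the second uses push-forwards of tropical fans and a study of the subdivisions of a quadrangle.

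We keep the general scheme of crossing walls, which goes back to \cite{GM}, but need none of these tools. One linear form decides on which side of a wall a curve lies, and one trace adds up the contributions of all curves at the wall. Parallel edges and zero vectors need no separate treatment at a wall, since the corresponding commutators vanish. The same computation, followed by a continuity argument, gives the theorem in higher dimension. No result from the literature is assumed.

The algebra we use is well known in this subject. Block--G\"ottsche multiplicities appear as commutators in the quantum torus in the work of S.~A.~Filippini and J.~Stoppa \cite{FS} and of T.~Mandel \cite{Ma}. Mandel also uses constant terms of products, and observes that the multiplicities of \cite{BS} are symmetrizations of his. The link between tropical invariance and the Jacobi identity is found in the papers of S.~Lanzat and M.~Polyak \cite{LP} and of T.~Mandel and H.~Ruddat \cite[Section 1.4.3]{MR}. Lemma \ref{cyclic} and its proof are contained in \cite[Section 1.2]{KSU}, where the argument is attributed to T.~Blomme; that paper also deduces the invariance theorem of \cite{BS} from logarithmic Gromov--Witten theory. Blomme \cite{Bl} proves invariance in higher dimension for a wide class of constraints, distinguishing sign patterns at a four-valent vertex. To our knowledge, none of these works treats the cuspidal invariant. What we add is the trace formula (\ref{trace}), which covers unmarked multivalent vertices, and its combination with the side rule (\ref{side}).

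\section{Marked rational tropical curves and their types}

Fix $d\ge2$ and a finite multiset $\Delta\subset\Z^d\setminus\{0\}$ which has zero sum and spans $\R^d$.

\smallskip
{\bf(1)} An {\it $n$-marked rational tropical curve} $(\Gamma,h,\bp)$ of degree $\Delta$ consists of a metric tree $\Gamma$, a continuous map $h:\Gamma\to\R^d$, and points $\bp=(p_1,\dots,p_n)$ of $\Gamma$. The tree has finitely many edges, each a segment ({\it finite edge}) or a half-line ({\it end}). On each edge $E$ the map $h$ is affine, and its slope $a_V(E)$ in the direction away from an endpoint $V$, the {\it directing vector}, is a nonzero integral vector. The directing vectors at each vertex sum to zero, and those of the ends form $\Delta$.

All curves to be counted have distinct marked points. We regard every marked point as a vertex, so that marked vertices have valency $\ge2$ and unmarked ones have valency $\ge3$. Our problems are invariant under translation, and we always normalize $h(p_1)=0$.

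A curve is {\it labeled} if its ends are matched bijectively with the corresponding members of $\Delta$, equal members being distinguished. An automorphism fixing all ends is trivial. Hence a curve has $g/|\Aut(\Gamma,h,\bp)|$ non-isomorphic labelings, where $g$ is the product of the factorials of the multiplicities in $\Delta$.

\smallskip
{\bf(2)} By a {\it type} we mean a tree $T$, without a metric, with ends labeled by $\Delta$, with $n$ marked vertices $p_1,\dots,p_n$ of valency $\ge2$, and with $n-1$ unmarked vertices of valency $\ge3$. There are finitely many types, and each has $2n-2$ finite edges. We define $a_V(E)$ as the sum of the labels of the ends reached from $V$ through $E$, and here we allow it to vanish.

Any real numbers $\ell=(\ell_E)$ assigned to the finite edges determine positions of the vertices by the rules
$$h(p_1)=0,\qquad h(U)=h(V)+\ell_E\,a_V(E)\quad\text{if $E$ joins $V$ and $U$}.$$
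This gives a linear map
$$\Ev_T:\R^{2n-2}\to(\R^d)^{n-1},\qquad \ell\mapsto(h(p_2),\dots,h(p_n)).$$
If no directing vector vanishes, the labeled curves of type $T$ correspond bijectively to the vectors $\ell$ with positive entries.

\smallskip
{\bf(3)} A type is {\it oriented} if its edges are directed so that the ends point to infinity, no edge enters a marked vertex, and exactly two edges enter each unmarked vertex (cf.\ \cite{Mi,Sh}). A type has at most one such orientation. Indeed, the edges on which two of them differed would form a forest, and at a leaf of this forest the numbers of incoming edges would disagree.

For an unmarked vertex $V$ of an oriented type, let $a_V,b_V$ be the directing vectors at $V$ of the two incoming edges. A type, or a curve of this type, is {\it regular} if it is oriented and $a_V\wedge b_V\ne0$ for all unmarked $V$. A regular type has no zero directing vectors, because every finite edge enters an unmarked vertex.

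\section{The refined cuspidal invariant}

Here $d=2$, and we identify $a\wedge b$ with $\det(a,b)$.

\subsection{Cones of regular types}

Fix sequences of nonnegative integers $\overline m=(m_i)_{i\ge1}$ and $\overline n=(n_i)_{i\ge0}$ such that
\begin{equation}\label{numbers}
|\Delta|=\sum_{i\ge1}i(m_i+n_i)+2,\qquad n=\sum_{i\ge0}n_i=\sum_{i\ge1}m_i+1 .
\end{equation}
All curves and types in this section have $m_i$ unmarked and $n_i$ marked vertices of valency $i+2$.

\begin{lemma}\label{regular}
The map $\Ev_T:\R^{2n-2}\to\R^{2n-2}$ is invertible if and only if $T$ is regular.
\end{lemma}

{\bf Proof.} If a directing vector vanishes, both properties fail. Otherwise the kernel of $\Ev_T$ is isomorphic to the solution space of the equations
$$(h(U)-h(V))\wedge a_V(E)=0,$$
one for each finite edge $E=UV$. Here all $h(p_i)$ are zero, and the unknowns are the $2n-2$ coordinates of the unmarked vertices. Expand the determinant of this system by Laplace's rule, grouping the columns in pairs by vertex. A term of the expansion distributes the finite edges among the unmarked vertices, two to each. It is nonzero exactly when each vertex receives two incident edges with independent directing vectors. By uniqueness of the orientation, there is one nonzero term if $T$ is regular, and none otherwise.
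\proofend

For regular $T$, let $C_T=\Ev_T(\R_{>0}^{2n-2})$. This is an open simplicial cone. Let $Y$ be the union of the boundaries of these cones. By Lemma \ref{regular}, the regular curves form the enumeratively essential cells of \cite{Sh}, and $Y$ is the exceptional set $Y^{2n-1}$ of that paper, taken modulo translations.

\subsection{Refined multiplicities and the quantum torus}

{\bf(1)} Put $z=y^{1/2}$ and $[\alpha]^\pm_y=(z^\alpha\pm z^{-\alpha})/(z\pm z^{-1})$. For a sequence $A=(a_1,\dots,a_r)$ in $\Z^2$ with zero sum, define $\mu_y^+(A)=1$ if $r=2$, $\mu^+_y(A)=[a_1\wedge a_2]_y^+$ if $r=3$, and
\begin{equation}\label{recursion}
\mu_y^+(A)=\sum_{i<j}\mu_y^+(A_{ij})\,\mu_y^+(a_i,a_j,-a_i-a_j)\qquad\text{if } r\ge4,
\end{equation}
where $A_{ij}$ is obtained from $A$ by replacing the pair $a_i,a_j$ with its sum.

Let $A_V$ be the sequence of all directing vectors at a vertex $V$ of a regular curve. If $V$ is unmarked, let $A'_V$ be obtained from $A_V$ by replacing the pair $a_V,b_V$ with its sum. The {\it refined cuspidal multiplicity} of \cite{Sh} is
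$$RCM_y(\Gamma,h,\bp)=\frac1{|\Aut(\Gamma,h,\bp)|}
\prod_{V\text{ marked}}\mu_y^+(A_V)\prod_{V\text{ unmarked}}[\,|a_V\wedge b_V|\,]_y^-\ \mu_y^+(A'_V).$$

\smallskip
{\bf(2)} The following definitions make sense for every $d$. Let $R=\Z[\Lambda^2\Z^d]$ be the group ring, with basis $z^\alpha$, $\alpha\in\Lambda^2\Z^d$; for $d=2$ it is $\Z[z^{\pm1}]$. The {\it quantum torus} is the associative $R$-algebra with basis $X^a$, $a\in\Z^d$, and product $X^aX^b=z^{a\wedge b}X^{a+b}$. Thus
$$[X^a,X^b]=\langle a,b\rangle X^{a+b},\qquad\text{where }\ \langle a,b\rangle=z^{a\wedge b}-z^{b\wedge a}.$$
Let $\tr P$ be the coefficient of $X^0=1$ in $P$. Since $X^aX^{-a}=1$, we have $\tr(PQ)=\tr(QP)$, and therefore
\begin{equation}\label{invariantform}
\tr([P,Q]M)=\tr([M,P]Q).
\end{equation}

If $a_1+\dots+a_r=0$, the product $X^{a_1}\cdots X^{a_r}$ equals its own trace, so it depends only on the cyclic order of the factors. Let $\theta(a_1,\dots,a_r)\in R$ be the sum of these products over all $(r-1)!$ cyclic orders of the indices. Each cyclic order can be written in exactly one way starting from a given index, so
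\begin{equation}\label{symmetrize}
\sum_{\sigma\in S_k}X^{u_{\sigma(1)}}\cdots X^{u_{\sigma(k)}}=\theta(-u,u_1,\dots,u_k)\,X^u,\qquad u=u_1+\dots+u_k .
\end{equation}

\begin{lemma}[cf.\ \cite{KSU}]\label{cyclic}
We have $\mu_y^+(A)=\gamma_r\,\theta(A)$, where $\gamma_r\in\mathbb Q(z)$ depends only on the length $r$ of $A$.
\end{lemma}

{\bf Proof.} Take $\gamma_2=1$ and $\gamma_3=(z+z^{-1})^{-1}$. Let $r\ge4$. By (\ref{symmetrize}) with $k=2$, the product $\theta(A_{ij})\,\theta(a_i,a_j,-a_i-a_j)$ is the part of $\theta(A)$ coming from the cyclic orders in which $i$ and $j$ are neighbors. Every cyclic order has $r$ pairs of neighbors. Hence (\ref{recursion}) gives the claim by induction, with $\gamma_r=r\gamma_3\gamma_{r-1}$.
\proofend

\subsection{The invariance theorem}

\begin{theorem}\label{plane}
Let $\Delta,\overline m,\overline n$ satisfy (\ref{numbers}), and suppose that
\begin{equation}\label{one}
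\sum_{i\ge2}m_i\le1 .
\end{equation}
For $\bx=(x_2,\dots,x_n)\in\R^{2n-2}$ and $x_1=0$, let $RC_y(\bx)$ be the sum of $RCM_y(\Gamma,h,\bp)$ over the isomorphism classes of regular curves with $h(p_i)=x_i$ for all $i$. Then $RC_y(\bx)$ takes the same value at all $\bx\notin Y$.
\end{theorem}

\subsection{Proof of the theorem}\label{proof}

{\bf(1)} {\it Reduction to one wall.} For a regular type put
\begin{equation}\label{weight}
w(T)=\prod_{V\text{ marked}}\theta(A_V)\prod_{V\text{ unmarked}}\sign(a_V\wedge b_V)\,\langle a_V,b_V\rangle\,\theta(A'_V).
\end{equation}
This does not depend on the order of $a_V,b_V$. Passing to labeled curves and applying Lemma \ref{cyclic}, we see that $RC_y(\bx)$ equals
$$N(\bx)=\sum_{T:\ \bx\in C_T}w(T)$$
times a factor depending only on $\Delta,\overline m,\overline n$.

Let $E$ be a finite edge of an oriented type $T$, regular or not, directed from $U$ to $V$. Then $V$ is unmarked. Let $k$ and $l$ be the numbers of edges leaving $U$ and $V$, respectively. Let $S$ be the directed tree obtained by contracting $E$ to a vertex $O$, which inherits the marking of $U$, if any. We call $(S,k,l)$ a {\it wall} and $(T,E)$ a {\it resolution} of it.

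The restriction of $\Ev_T$ to $\{\ell_E=0\}$ depends only on $S$. So the cones of all regular resolutions of a wall have a common facet, which spans a hyperplane $H$. Writing $H_\pm$ for the two sides of $H$, we shall prove that
\begin{equation}\label{balance}
\sum_{C_T\subset H_+}w(T)=\sum_{C_T\subset H_-}w(T),
\end{equation}
where the sums run over the regular resolutions $(T,E)$ of the wall.

This implies the theorem. A generic polygonal path between two points outside $Y$ avoids all faces of codimension $\ge2$ and crosses facets transversally. At a crossing, $N$ jumps by the sum of the terms $\pm w(T)$ over the pairs $(T,E)$ whose facet contains the crossing point, with the sign given by the side on which $C_T$ lies. Grouped by walls, these terms cancel by (\ref{balance}).

\smallskip
{\bf(2)} {\it The resolutions.} Fix a wall that has a regular resolution. Let $u_1,\dots,u_s$, where $s=k+l-1$, be the directing vectors at $O$ of the outgoing edges. If $O$ is marked, it has one incoming edge. If $O$ is unmarked, it has three, and we fix a cyclic order on them.

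The resolutions correspond bijectively to the following choices:
\begin{itemize}
\item an incoming edge, to be attached to $V$; we call its directing vector $c$. In the unmarked case the other two incoming edges are attached to $U$, and we call their vectors $a,b$, so that $a,b,c$ follow the fixed cyclic order;
\item a partition $\{1,\dots,s\}=I\sqcup J$ with $|I|=l$ and $|J|=k-1$. The outgoing edges indexed by $I$ are attached to $V$, and those indexed by $J$ to $U$.
\end{itemize}
Put $e=a_V(E)$, and define $\delta_T$ and $\rho_T$ by the table
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
 & e & \delta_T & \rho_T\\ \hline
U\text{ marked} & \sum_{j\in J}u_j & e\wedge c & \theta(-e,(u_j)_{j\in J})\\
U\text{ unmarked} & a+b+\sum_{j\in J}u_j & (a\wedge b)(e\wedge c) & \langle a,b\rangle\,\theta(-e,a+b,(u_j)_{j\in J})
\end{array}$$
Finally, put
$$v(T)=\rho_T\,\langle e,c\rangle\,\theta(e+c,(u_i)_{i\in I}).$$

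The vertices other than $U$ and $V$ have the same incoming edges and directing vectors in all resolutions. Hence a resolution is regular exactly when $\delta_T\ne0$, and then
$$w(T)=w_0\,\sign(\delta_T)\,v(T),$$
with $w_0$ depending only on the wall. If $\delta_T=0$, then $v(T)=0$. So (\ref{balance}) will follow once we show that $\sign(\delta_T)$ tells the side of $H$, and that the sum of $v(T)$ over {\it all} resolutions is zero.

\smallskip
{\bf(3)} {\it The side.} For a regular resolution, regard $\ell=\Ev_T^{-1}(\bx)$ and the positions of the vertices as linear functions of $\bx$. The positions can be computed by following the orientation: $p_i$ lies at $x_i$, and an unmarked vertex lies where the lines of its two incoming edges meet. No directed path leads from $O$ to the initial vertex of an edge entering $O$. Therefore the position of such an initial vertex is the same function of $\bx$ for all regular resolutions. Denote these positions by $q_c$ and, in the unmarked case, $q_a,q_b$, according to the edge.

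Define a linear form, independent of the resolution, by
$$\lambda(\bx)=\begin{cases}
(x_i-q_c)\wedge c&\text{if } O=p_i,\\[2pt]
\sum_{\rm cyc}(a\wedge b)\,\big((\xi-q_c)\wedge c\big)&\text{if $O$ is unmarked.}
\end{cases}$$
Here $\sum_{\rm cyc}$ runs over the three cyclic shifts of the incoming edges. The point $\xi\in\R^2$ is irrelevant, because $\sum_{\rm cyc}(a\wedge b)\,c=0$ for any three plane vectors.

Now take a regular resolution. Since $h(U)=h(V)+\ell_Ee$ and $h(V)-q_c$ is a multiple of $c$, we have
$$(h(U)-q_c)\wedge c=\ell_E\,(e\wedge c).$$
In the marked case $h(U)=x_i$. In the unmarked case take $\xi=h(U)$, which kills the terms of $\lambda$ containing $q_a$ and $q_b$. Either way,
\begin{equation}\label{side}
\lambda=\delta_T\,\ell_E .
\end{equation}
The function $\ell_E$ vanishes on $H$ and is positive on $C_T$. Thus $H=\{\lambda=0\}$, and $C_T$ lies on the side where $\lambda$ has the sign of $\delta_T$.

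\smallskip
{\bf(4)} {\it The sum.} Adjoin central variables $t_1,\dots,t_s$ to the quantum torus, and put
$$W=\sum_{i=1}^st_iX^{u_i},\qquad
P=\begin{cases}W^{k-1}&\text{if $U$ is marked,}\\[2pt]
\sum_{j=0}^{k-1}W^j\,[X^a,X^b]\,W^{k-1-j}&\text{if $U$ is unmarked.}\end{cases}$$
By (\ref{symmetrize}), the coefficient of $\prod_{j\in J}t_j$ in $P$ is $\rho_TX^e$, and the coefficient of $\prod_{i\in I}t_i$ in $W^l$ is $\theta(e+c,(u_i)_{i\in I})X^{-e-c}$. So, for a fixed choice of the incoming edge,
\begin{equation}\label{trace}
\sum_{I\sqcup J}v(T)=\text{the coefficient of $t_1\cdots t_s$ in }\ \tr\big([P,X^c]\,W^l\big).
\end{equation}
By (\ref{invariantform}), this trace equals $\tr([W^l,P]\,X^c)$.

If $U$ is marked, then $[W^l,P]=[W^l,W^{k-1}]=0$, and we are done.

If $U$ is unmarked, then (\ref{one}) gives $k=1$ or $l=1$. It follows that
$$[W^l,P]=\big[W^s,[X^a,X^b]\big]:$$
for $k=1$ this is the definition of $P$, and for $l=1$ the sum telescopes. We apply (\ref{invariantform}) again and add over the three choices of the incoming edge. The sum of the three traces is
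$$\tr\Big(\sum_{\rm cyc}\big[[X^a,X^b],X^c\big]\cdot W^s\Big),$$
which is zero by the Jacobi identity.
\proofend

\section{The refined invariant in $\R^d$}

Now let $d\ge3$ and $n=|\Delta|-1$. We consider types whose marked vertices are bivalent and whose unmarked vertices are trivalent. The complement of the marked points then has $|\Delta|$ components. The type is oriented exactly when all of them are unbounded, in which case each component is directed towards its only end. Hence our regular curves are those of \cite[Section 3]{Sh}.

Fix a linear surjection $\Psi:\R^d\to\R^2$ with kernel $L$, and put $\omega(a,b)=\det(\Psi a,\Psi b)$. The possible directing vectors of curves of degree $\Delta$ are, up to sign, the nonzero sums of sub-multisets of $\Delta$. As in \cite{Sh}, we require that for all such vectors
\begin{equation}\label{general}
a\wedge b\ne0\quad\Longrightarrow\quad\omega(a,b)\ne0 .
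\end{equation}
The weight of a regular curve of type $T$ is
\begin{equation}\label{spaceweight}
w(T)=\prod_{V\text{ unmarked}}\sign\omega(a_V,b_V)\,\langle a_V,b_V\rangle\ \in\ \Z[\Lambda^2\Z^d].
\end{equation}

Let $L_2,\dots,L_n\subset\R^d$ be linear subspaces of codimension two. A {\it constraint} consists of a point $x_1\in\R^d$ and a translate $L'_i$ of each $L_i$. Let $SI$ be the sum of the weights of the isomorphism classes of regular curves with $h(p_1)=x_1$ and $h(p_i)\in L_i'$ for $i\ge2$. As before, we translate $x_1$ to the origin.

\begin{theorem}\label{space}
Under condition (\ref{general}), the subspace $L$ has a neighborhood in the Grassmannian such that $SI$ takes the same value for all $L_2,\dots,L_n$ in this neighborhood and all generic constraints.
\end{theorem}

The reduced invariant of \cite[Corollary 3.6]{Sh} is obtained from $SI$ by substituting $z^{a\wedge b}\mapsto y^{\omega(a,b)/2}$ and dividing by $(y^{1/2}-y^{-1/2})^{n-1}$.

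\medskip
{\bf Proof of Theorem \ref{space}.} For $L_i$ near $L$, let $\pi_i:\R^d\to\R^2$ be the linear map with kernel $L_i$ that agrees with $\Psi$ on a fixed complement of $L$. Put $\pi=\pi_2\times\dots\times\pi_n$ and $\pi^0=\Psi\times\dots\times\Psi$. A constraint is then a point $\bx=(\pi_i(L'_i))_i\in\R^{2n-2}$. For regular $T$, put $C_T^\pi=\pi\Ev_T(\R_{>0}^{2n-2})$.

Consider first $\pi=\pi^0$. The map $\pi^0\Ev_T$ is the planar evaluation map for the projected directing vectors, and by (\ref{general}) a type is regular exactly when its projection is. Neither Lemma \ref{regular} nor step (3) of Section \ref{proof} uses integrality. So $\pi^0\Ev_T$ is invertible for regular $T$, and the side of a wall is given by the sign of $\delta_T$, computed with $\omega$ in place of $\wedge$. The weight (\ref{spaceweight}) is (\ref{weight}) with the same change in the signs, since all factors $\theta$ now equal $1$. By (\ref{general}), $\delta_T=0$ still implies $v(T)=0$. Step (4) holds in the quantum torus of any rank. Hence (\ref{balance}) holds at every wall.

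Now let $\pi$ be close to $\pi^0$. The finitely many determinants $\det(\pi\Ev_T)$, with $T$ regular, stay nonzero and keep their signs. The regular resolutions $(T,E)$ of a wall still share a facet, because their matrices differ only in the column of $E$. Two of them lie on the same side exactly when their determinants have the same sign, the columns being ordered alike. Thus (\ref{balance}) persists, and
$$N^\pi(\bx)=\sum_{T:\ \bx\in C_T^\pi}w(T)$$
is constant outside the boundaries of the cones. To compare the constants, fix $\bx^*$ outside the boundaries of all $C_T^{\pi^0}$. The conditions $\bx^*\in C_T^\pi$ and $\bx^*\notin\overline{C_T^\pi}$ are open in $\pi$, so $N^\pi(\bx^*)=N^{\pi^0}(\bx^*)$ for $\pi$ near $\pi^0$.

Finally, every unmarked vertex of a regular curve lies on a path between two marked points, and here no vertex carries two ends. So these curves have no nontrivial automorphisms, and $g\cdot SI=N^\pi(\bx)$.
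\proofend

\begin{remark}{\rm
In \cite{Sh} weights are defined for regular curves only, and \cite[Lemma 3.3]{Sh} asserts that no other curves match a generic constraint. We have not used this assertion, and it can fail when the $L_i$ are distinct.

Let $\Delta=\{e_1,e_2,e_3,-e_1-e_2-e_3\}$, where $e_1,e_2,e_3$ is the standard basis of $\Z^3$. Take the type in which the ends $e_1$ and $e_2$ meet, $p_1$ lies on the end $e_3$, and $p_2,p_3$ lie on the end $e_1$. It is not regular, and
$$h(p_2)=-\ell_1e_3+\ell_2(e_1+e_2)+\ell_3e_1,\qquad h(p_3)=h(p_2)+\ell_4e_1 .$$
If $L_2$, $L_3$ and $e_1$ span $\R^3$, then $\pi\Ev_T$ is invertible, so curves of this type match an open set of constraints.

Such curves must be left out of $SI$. Indeed, for $L_2=L_3$ the non-regular curves miss a generic constraint by Lemma \ref{regular}. Their products over vertices, formed as in (\ref{spaceweight}), cannot cancel, being positive after the substitution $z^{a\wedge b}\mapsto\exp\omega(a,b)$. Including them would therefore destroy the invariance.}
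\end{remark}

\begin{thebibliography}{99}
\bibitem{BS} L. Blechman and E. Shustin. Refined descendant invariants of toric surfaces. {\it Discrete Comput. Geom.} {\bf 62} (2019), 180--208.
\bibitem{BG} F. Block and L. G\"ottsche. Refined curve counting with tropical geometry. {\it Compos. Math.} {\bf 152} (2016), 115--151.
\bibitem{Bl} T. Blomme. {\it Refined count for rational tropical curves in arbitrary dimension}. arXiv:2010.05777.
\bibitem{FS} S. A. Filippini and J. Stoppa. Block--G\"ottsche invariants from wall-crossing. {\it Compos. Math.} {\bf 151} (2015), 1543--1567.
\bibitem{GM} A. Gathmann and H. Markwig. The numbers of tropical plane curves through points in general position. {\it J. reine angew. Math.} {\bf 602} (2007), 155--177.
\bibitem{GS} L. G\"ottsche and F. Schroeter. Refined broccoli invariants. {\it J. Algebraic Geom.} {\bf 28} (2019), 1--41.
\bibitem{GoS} L. G\"ottsche and V. Shende. Refined curve counting on complex surfaces. {\it Geom. Topol.} {\bf 18} (2014), 2245--2307.
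\bibitem{IM} I. Itenberg and G. Mikhalkin. On Block--G\"ottsche multiplicities for planar tropical curves. {\it Int. Math. Res. Not.} (2013), no. 23, 5289--5320.
\bibitem{KSU} P. Kennedy-Hunt, Q. Shafi, and A. Urundolil Kumaran. {\it Tropical refined curve counting with descendants}. arXiv:2307.09436.
\bibitem{LP} S. Lanzat and M. Polyak. {\it Pseudotropical curves}. arXiv:1812.00248.
\bibitem{Ma} T. Mandel. {\it Scattering diagrams, theta functions, and refined tropical curve counts}. arXiv:1503.06183.
\bibitem{MR} T. Mandel and H. Ruddat. {\it Tropical quantum field theory, mirror polyvector fields, and multiplicities of tropical curves}. arXiv:1902.07183.
\bibitem{Mi} G. Mikhalkin. Enumerative tropical algebraic geometry in $\R^2$. {\it J. Amer. Math. Soc.} {\bf 18} (2005), 313--377.
\bibitem{Sh} E. Shustin. {\it On refined count of rational tropical curves}. arXiv:1812.08038.
\end{thebibliography}
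\end{document}
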